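\documentclass[12pt]{article}
\usepackage{amsmath}
\def\gev{\,{\rm GeV}}
\def\tev{\,{\rm TeV}}
\def\inpb{\,{\rm pb}^{-1}}
\def\infb{\,{\rm fb}^{-1}}
\def\etal{{\it et al.}}
\def\lum{{\cal L}}
\def\RR{{\cal R}}
\def\av#1{\langle #1\rangle}
\def\yb{\bar y}

\begin{document}
\begin{titlepage}
\rightline{Claude. Autonomous unpublished manuscript}
\vspace{1in}
\begin{center}
{\Large\bf Parton-Independent Signals for Virtual\\[4pt]
Leptoquark Exchange at $ep$ Colliders}
\end{center}

\begin{abstract}
We examine the ratio of neutral to charged current rates as a probe of
virtual leptoquarks in unpolarized $e^\pm p$ collisions. We show that if the
events are given suitable weights, depending only on $x$ and $y$, all light
quark and gluon distributions drop out of its Standard Model value. The
cancellation is exact through ${\cal O}(\alpha_s^2)$, and to all orders for
graphs with both currents on one quark line. We also derive a ceiling on the
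mass reach of any $ep$ analysis, and correct the sign of the charged current
interference in the original HERA study. At low energies the new ratio
attains three quarters of the ceiling for left-handed couplings. With
statistical errors only, we estimate a reach of $m_S/\lambda_L\simeq 3$--$4\tev$
at an Electron-Ion Collider with positrons, about twice that implied by the
published projection for the same luminosity, and
$m_S/\lambda_R\simeq 10\tev$ at the LHeC.
\end{abstract}
\end{titlepage}

Extensions of the Standard Model (SM) which place quarks and leptons in common
multiplets, or build them from common constituents, generally predict color
triplet bosons that convert one into the other\cite{brw,esix}. A leptoquark of
the first generation would appear as a resonance in $ep$ scattering. If it lies
above the kinematic limit, what remains is a small distortion of the neutral
current (NC) and charged current (CC) cross sections, and this must be told
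apart from a small change in the structure of the proton.

Doncheski and Hewett\cite{dh} compared several observables for this purpose.
They favored $R=\sigma_{NC}/\sigma_{CC}$, summed over unpolarized $e^-$ and
$e^+$ beams, in which much of the parton dependence cancels, and quoted a HERA
reach near $800\gev$ for couplings of electromagnetic strength. Later work has
dealt with the proton by fitting it. ZEUS\cite{zeus} fitted leptoquark
couplings together with 14 parton parameters. For unit coupling their mass
limits range from 0.66 to $16\tev$, depending on the species, and become
0.60 to $5.6\tev$ when the fit model is varied. Carrazza \etal\cite{hide} used
neural network distributions and found that these partly absorb a contact
interaction. The projections of Ref.~\cite{bbs} for the Electron-Ion Collider
(EIC), the LHeC and the FCC-eh use NC data and external distributions. Here we
show that the parton distributions can instead be eliminated, with no more
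than the unpolarized beams of Ref.~\cite{dh}. We construct a weighted version
of $R$ whose SM value is unity whatever these distributions may be. It does for
a proton target what the relations of Paschos and Wolfenstein and of Llewellyn
Smith\cite{pw} do for neutrino scattering on an isoscalar one. We then bound the
reach of all possible analyses, so that the cost of giving up all knowledge of
the proton can be read off.

Present limits are far stronger than those available when HERA began. Pair
production at the LHC\cite{pair} excludes scalars decaying entirely to $eq$
below $1.7$--$1.8\tev$. Drell-Yan spectra, parity violation and weak decays
require the ratio of mass to coupling to be at least several
TeV\cite{cms,cmsch}. If couplings to both electron chiralities are present,
$\pi\to e\nu$ raises this to the order of $100\tev$, barring a tuned
cancellation\cite{pion}. We therefore keep the two couplings independent. We
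analyze no data below and set no new limit.

We work with the leptoquark of Ref.~\cite{dh}, the scalar isosinglet $S$ of
charge $-1/3$ found in $E_6$ models, whose interactions are
\begin{equation}
\left[\lambda_L\left(\overline{u^c}P_Le-\overline{d^c}P_L\nu\right)
+\lambda_R\,\overline{u^c}P_Re\right]S^\dagger+{\rm h.c.}
\label{lag}
\end{equation}
We write $\lambda_{L,R}^2=4\pi\alpha F_{L,R}$, take $m_S^2\gg s$, and ignore
Cabibbo mixing in the leptoquark terms. Integrating out $S$ and making a Fierz
transformation gives
\begin{eqnarray}
&&{\lambda_L^2\over 2m_S^2}\Big[(\bar e\gamma^\mu e)(\bar u\gamma_\mu u)
+(\bar\nu\gamma^\mu\nu)(\bar d\gamma_\mu d)
-\big\{(\bar\nu\gamma^\mu e)(\bar d\gamma_\mu u)+{\rm h.c.}\big\}\Big]_{LL}
\nonumber\\
&&+\;{\lambda_R^2\over 2m_S^2}
\Big[(\bar e\gamma^\mu e)(\bar u\gamma_\mu u)\Big]_{RR}\,,
\label{leff}
\end{eqnarray}
together with $\lambda_L\lambda_R$ terms. These flip the lepton chirality and
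do not interfere with the SM.

We begin with the NC events. All cross sections will be summed over unpolarized
$e^-$ and $e^+$ beams and written as
\begin{equation}
{d\sigma\over dx\,dy}={2\pi\alpha^2s\over Q^4}\,\tilde\sigma\,,
\qquad Q^2=sxy\,,\qquad \yb=1-y\,,\qquad Y_\pm=1\pm\yb^2\,.
\end{equation}
Photon and $Z$ exchange give the operator
$(\bar e_i\gamma^\mu e_i)(\bar q_j\gamma_\mu q_j)$, with $i,j=L,R$, the
coefficient $4\pi\alpha\,a^q_{ij}/Q^2$, where
\begin{equation}
a^q_{ij}=Q^q-{\tau\,C^e_iC^q_j\over x_w(1-x_w)}\,,\qquad
\tau={Q^2\over Q^2+M_Z^2}\,.
\end{equation}
Here $Q^f$ is the fermion charge, $x_w=\sin^2\theta_w$, $C_L^f=T_3^f-Q^fx_w$
and $C_R^f=-Q^fx_w$. In the parton model with four flavors,
\begin{equation}
\tilde\sigma_{NC}=Y_+\,(c_uU+c_dD)\,,\qquad
c_q={1\over2}\sum_{i,j}(a^q_{ij})^2\,,
\label{nc}
\end{equation}
with $U=x(u+\bar u+c+\bar c)$ and $D=x(d+\bar d+s+\bar s)$. For $x_w=0.233$,
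\begin{equation}
c_u=0.889+0.024\,\tau+0.281\,\tau^2\,,\qquad
c_d=0.222+0.022\,\tau+0.362\,\tau^2\,.
\label{cq}
\end{equation}

For the CC events, $W$ exchange gives
$(\bar\nu_L\gamma^\mu e_L)(\bar d_L\gamma_\mu u_L)$ the coefficient
$-4\pi\alpha\,w/Q^2$, and
\begin{equation}
\tilde\sigma_{CC}={w^2\over2}\,(U+\yb^2D)\,,\qquad
w={Q^2\over 2x_w(Q^2+M_W^2)}\,.
\label{cc}
\end{equation}
By Eq.~(\ref{leff}), the leptoquark shifts the first generation amplitudes as
\begin{equation}
a^u_{LL}\to a^u_{LL}+\delta_L\,,\quad a^u_{RR}\to a^u_{RR}+\delta_R\,,\quad
w\to w+\delta_L\,,\qquad \delta_i={F_iQ^2\over 2m_S^2}\,.
\label{shift}
\end{equation}
As a check, $SU(2)_L$ requires $w=a^u_{LL}-a^d_{LL}$ for $Q^2\gg M_Z^2$, and
the shifts respect this. Since $a^u_{LL}$, $a^u_{RR}$ and $w$ are positive, $S$
raises both rates, in agreement with its known effect in $\beta$
decay\cite{cmsch}. The CC formulas printed in Ref.~\cite{dh} correspond instead
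to $w\to w-\delta_L$, as would follow from dropping the minus sign in
Eq.~(\ref{lag}). The NC and CC shifts add in $R$ with that sign, whereas in
fact they partly cancel.

We now turn to the cuts and weights. For a target with $U=D$ the ratio of
Eqs.~(\ref{nc}) and (\ref{cc}) would be
\begin{equation}
R_0(Q^2)={2(c_u+c_d)\over w^2}\,.
\end{equation}
For an arbitrary target the same equations give
\begin{equation}
{\tilde\sigma_{NC}\over R_0}-\tilde\sigma_{CC}={w^2\over2}\,f\,T\,,\qquad
f={\yb^2c_u-c_d\over c_u+c_d}\,,\qquad T=U-D\,.
\label{key}
\end{equation}
Only one distribution survives, and its coefficient changes sign. Indeed, by
Eq.~(\ref{cq}) the ratio $c_d/c_u$ rises monotonically from $1/4$ to $0.508$.
At each $x$, therefore, $f$ has a single zero $y_*$, which moves from $1/2$ at
low energies to $0.29$ at high energies. Ingelman and R\"uckl\cite{ir} used
these linear equations to unfold quark distributions from $e^\pm p$ data. The
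zero of $f$ is where such an inversion fails, and we shall put this failure to
use.

Given a weight $g(x,y)$, we define
\begin{equation}
\RR={\displaystyle\sum_{NC\ {\rm events}}g(x,y)/R_0(Q^2)\over
\displaystyle\sum_{CC\ {\rm events}}g(x,y)}\,,
\label{ratio}
\end{equation}
where the $e^-$ and $e^+$ samples are scaled to a common luminosity, which then
cancels. By Eq.~(\ref{key}), the expected numerator minus the expected
denominator is proportional to $\int dx\,dy\;\omega fT$, with
$\omega=g/(Q^2+M_W^2)^2$. In the parton model $T$ depends only on $x$. Hence
$\RR=1$ for all distributions if and only if
\begin{equation}
\int dy\;\omega(x,y)\,f(x,y)=0\qquad\hbox{for each }x\,.
\label{cond}
\end{equation}
This requires neither negative weights nor a narrow bin. Any range of $y$
containing $y_*$ can be made to satisfy it by moving one end inward. For
example, when $xs\ll M_W^2$ we have $f=(4\yb^2-1)/5$, and we may take $g=1$ on
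\begin{equation}
1-{\sqrt3\over2}\simeq 0.134\le y\le 1\,.
\label{cut}
\end{equation}

QCD corrections bring in the gluon, the longitudinal structure function and
scaling violations, so it is not obvious that the cancellation survives. We now
show that it does. Specifically, we assume leading twist factorization, lowest
order in the electroweak couplings, and currents attached to two massless quark
doublets. Let $\omega_0$ be any smooth weight obeying Eq.~(\ref{cond}); a sharp
cut may be rounded for this purpose. Then there is a series
$\omega=\sum_n a_s^n\omega_n$, with $a_s=\alpha_s(\mu^2)/2\pi$ and coefficients
independent of the target, for which $\RR=1$ in the SM. This holds at every
order for the graphs with both currents on the same quark line, and these are
the only graphs that contribute through ${\cal O}(\alpha_s^2)$.

The first step is to generalize Eq.~(\ref{key}). Write
$(K*F)(x)=\int_x^1dz\,K(z)F(x/z)$, and consider a current of unit strength
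which turns a left-handed quark $q$ into $q'$. Gluon couplings conserve flavor
and chirality. If the line carrying the two currents is open, the incoming
parton must be $q$, $q'$ or one of their antiquarks. If it is closed, the graph
does not depend on the flavors $q$ and $q'$. The $e^-_L$ cross section thus has
the form
\begin{equation}
A*xq+A'*xq'+B*x\bar q'+B'*x\bar q+Z\,,
\end{equation}
where $Z$ contains the gluon and the flavor singlet quark terms. The kernels,
which depend on $y$, and the function $Z$ are the same for every pair of
flavors, including $q'=q$. By $CP$, the $e^+_R$ cross section is obtained by
interchanging quark and antiquark distributions. The sum of the two is
\begin{equation}
K_1*x(q+\bar q)+K_2*x(q'+\bar q')+Z_+\,,
\end{equation}
with $K_1=A+B'$ and $K_2=A'+B$. For $q'=q$, reversing the chirality of either
the quark or the lepton current merely interchanges the $e^-$ and $e^+$ terms
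of this sum. Left- and right-handed currents on a massless line do not
interfere. Summing over flavors, and using the unitarity of the Cabibbo matrix,
we find
\begin{eqnarray}
\tilde\sigma_{NC}&=&(K_1+K_2)*(c_uU+c_dD)+2(c_u+c_d)Z_+\,,\nonumber\\
\tilde\sigma_{CC}&=&{w^2\over2}\,\left(K_1*U+K_2*D+2Z_+\right)\,.
\end{eqnarray}
The term $Z_+$ cancels at each $x$ and $y$, leaving
\begin{equation}
{\tilde\sigma_{NC}\over R_0}-\tilde\sigma_{CC}={w^2\over2}\,K*T\,,\qquad
K={c_uK_2-c_dK_1\over c_u+c_d}\,.
\label{keyall}
\end{equation}

The kernel is easily made explicit. At one loop\cite{nlo} the quark coefficient
functions obey $C_2-C_3=a_sC_F(1+z)$ and $C_L=2a_sC_Fz$, with $C_F=4/3$. In the
scheme where $C_2=\delta(1-z)$ this means
\begin{eqnarray}
K_1+K_2&=&Y_+\,\delta(1-z)-2a_sC_F\,y^2z\,,\nonumber\\
K_1-K_2&=&Y_-\left[\delta(1-z)-a_sC_F(1+z)\right]\,.
\end{eqnarray}
Thus $K=f\,\delta(1-z)+a_sK^{(1)}+\ldots$, where
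\begin{equation}
K^{(1)}(z;x,y)={C_F\over2}\left[Y_-(1+z)
-2\,{c_u-c_d\over c_u+c_d}\,y^2z\right]\,.
\end{equation}

The second step is to remove $T$. Being a nonsinglet, it evolves without
mixing with any other distribution; at lowest order
$\partial T/\partial\ln Q^2=a_sP*T$, with $P=C_F[(1+z^2)/(1-z)]_+$. We express
$T(x,Q^2)$ through its value at a fixed scale $\mu$, expand in $a_s$, and change
variables in each convolution from $x$ to $\xi=x/z$. This gives
\begin{equation}
\int dx\,dy\;\omega\;K*T=\int d\xi\;T(\xi,\mu^2)\sum_{k\ge0}a_s^k\,
(M_k\omega)(\xi)\,,
\label{series}
\end{equation}
where the $M_k$ are linear operations fixed by perturbation theory. The first
two are
\begin{eqnarray}
(M_0\omega)(\xi)&=&\int dy\;\omega(\xi,y)f(\xi,y)\,,\\
(M_1\omega)(\xi)&=&\int_0^1dz\,z\int dy\;\omega(z\xi,y)
\left[K^{(1)}(z;z\xi,y)+f(z\xi,y)P(z)\ln{z\xi ys\over\mu^2}\right].\nonumber
\end{eqnarray}
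Choose a smooth function $\rho(x,y)$, supported in the acceptance, with
$M_0\rho=1$; a multiple of $f$ times a smooth window will do. Then set
\begin{equation}
\omega_n(x,y)=-\rho(x,y)\sum_{k=1}^n\,(M_k\omega_{n-k})(x)\,,\qquad n\ge1\,.
\label{rec}
\end{equation}
The coefficient of $a_s^n$ in Eq.~(\ref{series}) is
$M_0\omega_n+\sum_{k=1}^nM_k\omega_{n-k}$. It vanishes by Eq.~(\ref{cond}) for
$n=0$ and by Eq.~(\ref{rec}) otherwise. Since $z\le1$, a weight which vanishes
below some $x_{min}$ generates corrections which also vanish there. No data from
smaller $x$ are ever needed.

It remains to consider graphs with the two currents on different quark lines.
At least one of these lines is a closed loop carrying a single current. The
charged current cannot form such a loop, and the axial neutral current cancels
within each doublet. For the vector current, color and charge conjugation
require three gluons on the loop, so these graphs first enter at
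${\cal O}(\alpha_s^3)$\cite{vvm}. This completes the proof. We have assumed
nothing about the shapes of the distributions, the strange and charm seas,
quark-antiquark asymmetries or isospin, so the result applies to nuclei as
well.

Three effects lie outside our hypotheses. Electroweak radiative corrections
must be applied as in any cross section measurement. Terms of order
$m_c^2/Q^2$ and $\Lambda^2/Q^2$ are neglected. Finally, contributions in which a
current attaches to a $b$ or $t$ quark must be subtracted as a background, by
tagging or by calculation. Bottom production is of order $1\%$ of the NC rate,
and unless it is tagged it leaves a small dependence on the gluon.

Leptoquark exchange does not cancel in $\RR$. With $\hat u=x(u+\bar u)$ and
$\hat d=x(d+\bar d)$, Eq.~(\ref{shift}) gives, to lowest order in $\delta_i$ and
$\alpha_s$,
\begin{equation}
\Delta\tilde\sigma_{NC}=Y_+(a^u_{LL}\delta_L+a^u_{RR}\delta_R)\,\hat u\,,\qquad
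\Delta\tilde\sigma_{CC}=w\,\delta_L\,(\hat u+\yb^2\hat d)\,.
\label{dsig}
\end{equation}
The distributions now affect only the size of a signal, and cannot create one.
A right-handed coupling always gives $\RR>1$. A left-handed one gives $\RR<1$ at
low energies, where the CC term dominates and
\begin{equation}
\RR-1=-{\lambda_L^2v^2\over 2m_S^2}\,\phi\,.
\label{low}
\end{equation}
Here $v=246\gev$ and $\phi$ is the fraction of CC events on first generation
quarks. For $Q^2\gg M_Z^2$ the NC and CC effects of $\lambda_L$ largely
cancel, so $\RR$ then mainly probes $\lambda_R$.

For an integrated luminosity $\lum$ per beam, the statistical significance $n$
of a deviation from $\RR=1$ is given by
\begin{equation}
n^2=2\pi\alpha^2\lum s\;
{\left[\int dx\,dy\;g\,Q^{-4}
(\Delta\tilde\sigma_{NC}/R_0-\Delta\tilde\sigma_{CC})\right]^2\over
\int dx\,dy\;g^2Q^{-4}(\tilde\sigma_{NC}/R_0^2+\tilde\sigma_{CC})}\,.
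\label{sig}
\end{equation}
We wish to compare this with the best that any analysis could do, including one
that knows the proton exactly and uses the full final state. Optimal
observables\cite{opt} answer this question for a given set of measured
variables. A bound independent of that choice follows from the triangle
inequality, much as in quantum estimation theory\cite{bc}. Write the amplitude
as ${\cal M}_0+{\cal M}_S$, and let $p_k(X)$ be the probability that a state
$X$ is recorded in bin $k$, with $\sum_kp_k\le1$. The expected count is
$N_k=\lum\int dX\,p_k|{\cal M}|^2$, so $\sqrt{N_k}$ is a seminorm of the
amplitude. It follows that
$(\sqrt{N_k}-\sqrt{N_k^0})^2\le\lum\int dX\,p_k|{\cal M}_S|^2$, where $N_k^0$ is
the SM count. Summing over bins,
\begin{equation}
H\equiv4\sum_k\left(\sqrt{N_k}-\sqrt{N_k^0}\right)^2\le4\lum\sigma_S\,,
\label{hell}
\end{equation}
where $\sigma_S$ is the total cross section for leptoquark exchange alone. No
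approximation to QCD has been made here.

For well populated bins and a small shift, $H$ becomes
$\sum_k(N_k-N_k^0)^2/N_k^0$. By the Schwarz inequality this is at least the
$n^2$ of any weighted count, so that $n^2\le4\lum\sigma_S$. At leading order in
$1/m_S^2$ only the interfering part of ${\cal M}_S$ then matters, provided the
outgoing lepton spin is not measured. Equation~(\ref{hell}) also applies to
small samples. For Poisson counts the overlap $\sum\sqrt{P_0P_1}$ of the two
probability laws is $e^{-H/8}$. If some test has a $5\%$ false alarm rate and
$50\%$ power, the Schwarz inequality limits this overlap to
$\sqrt{0.05\times0.5}+\sqrt{0.95\times0.5}$, which requires $H\ge1.32$.

The squared leptoquark terms\cite{dh}, summed over NC and CC events, are
\begin{equation}
\tilde\sigma_S={1\over2}\left[(\delta_L+\delta_R)^2\,Y_+\hat u
+\delta_L(\delta_L+\delta_R)(\hat u+\yb^2\hat d)\right]\,.
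\end{equation}
Denoting momentum fractions by $\av u=\int dx\,\hat u$, and so on, we obtain at
lowest order in $\alpha_s$
\begin{equation}
4\lum\sigma_S={\pi\alpha^2\lum s\over 3m_S^4}\Big[F_L^2(7\av u+\av d)
+4F_R^2\av u+F_LF_R(11\av u+\av d)\Big]\,.
\label{ceil}
\end{equation}
The last term is the non-interfering one, and is dropped in the bound on $n^2$.
Longitudinal polarization can at most double $\sigma_S$, and so raise the
ceiling on $m_S$ by $19\%$.

The numbers which follow are analytic estimates, and not the output of a
detector study. We use $\alpha=1/128$ and $n=1.96$, together with the round
values $\av u=0.26$, $\av d=0.16$, $\av U=0.30$ and $\av D=0.21$ appropriate to
$Q\sim100\gev$. The mass reach varies only as the fourth root of their overall
size.

We first apply the ceiling to the case studied in Ref.~\cite{dh}, with
$\sqrt s=314\gev$, $\lum=200\inpb$ and $F_L=F_R=1$. Here
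$\pi\alpha^2\lum s=1.47\times10^{12}\gev^4$, and Eq.~(\ref{ceil}) limits the
reach to $m_S\simeq790\gev$, or $860\gev$ for $n=1.64$. Propagator effects add a
few percent. The small-sample form of the bound gives $1.2\tev$. The quoted
$800\gev$ is thus about the most that a perfect experiment could have achieved
with those beams, and no better observable can raise it appreciably. With the
corrected CC sign, $R$ itself falls short of this value; we have not repeated
its numerical evaluation.

We next consider $\RR$ at low energies, $xs\ll M_W^2$, with $F_R=0$. Here $R_0$
is large and the NC terms in Eq.~(\ref{sig}) are negligible. On the range
(\ref{cut}), $\int dy\,(U+\yb^2D)=(\sqrt3/2)(U+D/4)$, and so
\begin{equation}
n^2={\pi\alpha^2\lum sF_L^2\over m_S^4}\;{\sqrt3\over2}\,
{(\av u+\av d/4)^2\over\av U+\av D/4}
=0.221\,{\pi\alpha^2\lum sF_L^2\over m_S^4}\,.
\label{nlow}
\end{equation}
The corresponding coefficient in Eq.~(\ref{ceil}) is $0.66$. A simple count
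which assumes nothing about the light partons therefore reaches
$(0.221/0.66)^{1/4}=76\%$ of the mass accessible to any method.

The EIC is not far from this regime. For $10\gev$ leptons on $275\gev$ protons
and $50\infb$ per charge, Eq.~(\ref{nlow}) gives $m_S=1.2\tev$ at $F_L=1$, that
is, $m_S/\lambda_L=4.0\tev$. The $W$ propagator and the cuts needed to identify
CC events will lower the rate, but a loss of half the events would still leave
$3.3\tev$. For the same energies and $100\infb$ of polarized electrons,
Ref.~\cite{bbs} projects $95\%$ C.L. limits of $0.23$ and $0.13\tev^{-2}$ on the
contact couplings $C^{(1)}_{\ell q}$ and $C^{(3)}_{\ell q}$ taken one at a time.
Their errors are mainly statistical. Equation~(\ref{leff}) corresponds to
$C^{(1)}_{\ell q}=-C^{(3)}_{\ell q}=\lambda_L^2/4m_S^2$. In a linear fit
$\sqrt{\chi^2}$ obeys the triangle inequality, so their limit on this
combination is at best $(1/0.23+1/0.13)^{-1}=0.083\tev^{-2}$, or
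$m_S/\lambda_L=1.7\tev$. Our estimate is about twice this.

The gain comes with experimental conditions. It needs a positron beam, which is
not part of the EIC baseline. By Eq.~(\ref{low}), with $\phi\simeq0.85$, the
ratio of CC to NC efficiencies must be known to about $0.4\%$ to match
Ref.~\cite{bbs}, and to better than $0.1\%$ to realize the full reach. Even then
the result would not surpass the existing weak decay constraints on
$\lambda_L$.

Lastly, we take $xs\gg M_Z^2$ and $F_L=0$, for which $a^u_{RR}=0.869$,
$c_u=1.194$, $c_d=0.607$ and $R_0=0.782$. We choose $g=Q^2$ for $y>y_0$.
Equation~(\ref{cond}) becomes $\int_{y_0}^1dy\,(\yb^2-0.508)/y=0$, whose
solution is $y_0=0.060$. With $I_0=1-y_0$, $I_2=I_0^3/3$ and $I=I_0+I_2$,
Eq.~(\ref{sig}) gives
\begin{equation}
n^2={\pi\alpha^2\lum sF_R^2\over 2m_S^4}\;
{(a^u_{RR}\,I\av u)^2\over
I(c_u\av U+c_d\av D)+R_0(c_u+c_d)(I_0\av U+I_2\av D)}\,.
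\end{equation}
The coefficient of $\pi\alpha^2\lum sF_R^2/m_S^4$ is $0.035$, against $0.35$ for
the ceiling, so the mass reach is $56\%$ of the maximum. At the LHeC, with
$60\gev$ leptons on $7\tev$ protons and $100\infb$ per charge, this is
$m_S\simeq3.3\tev$ at $F_R=1$, or $m_S/\lambda_R\simeq10\tev$, again with
statistical errors only. This lies beyond the present limits on $\lambda_R$. It
does not exceed the scales projected in Ref.~\cite{bbs} for the full LHeC
program, but unlike them it needs neither light parton distributions nor an
absolute luminosity.

In summary, we have turned the approximate cancellation of parton distributions
in the NC to CC ratio into an identity. Dividing each NC event by $R_0(Q^2)$
removes the gluon and the singlet quarks, and a condition on the range of $y$
removes the one distribution that is left, order by order in QCD. We have also
found a ceiling on the reach of any $ep$ search for virtual leptoquark exchange.
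It shows that the original HERA estimate could not have been appreciably
improved at the assumed luminosity. In the two limits we have evaluated,
complete ignorance of the light partons costs less than a factor of two in mass
relative to this ceiling. Whether the required detection efficiencies can be
controlled is a question for a full experimental study.

\newpage
\end{document}
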